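\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\kb}{{\bar k}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\oO}{\mathscr{O}}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
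\newtheorem{defn}[equation]{Definition}
\newtheorem{setting}[equation]{Setting}

\title{Twisted Fourier--Mukai partners of bielliptic surfaces\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field with algebraic closure $\kb$. Varieties will be smooth, projective and geometrically connected over $k$. A \emph{twisted variety} $(X,\alpha)$ is a variety together with a class $\alpha\in\Br(X)$, and $D(X,\alpha)$ is its bounded derived category of coherent twisted sheaves. Two twisted varieties are \emph{twisted Fourier--Mukai partners} if these categories are equivalent as $k$-linear triangulated categories. When both Brauer classes are zero, the word ``twisted'' is omitted. Partners are counted up to $k$-isomorphisms respecting the Brauer classes, and $(X,\alpha)$ counts as one of its own partners.

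A surface $X$ is \emph{bielliptic} if $X_\kb$ is minimal of Kodaira dimension $0$ with $b_1=2$. This includes the quasi-bielliptic surfaces of characteristics $2$ and $3$. Such a surface carries a faithful action of a unique elliptic curve $A=A_X$, and it has two genus one fibrations. One is the Albanese map $f\colon X\to E$, onto a curve of genus one. The other is the quotient $g\colon X\to P$ by $A$, onto a curve of genus zero. The generic fiber of $g$ is an $A$-torsor; let $N$ be its order.

We determine the partners of these surfaces, with or without twists, over every field.

\begin{thm}\label{thm:untwisted}
Let $X$ be a bielliptic surface over an arbitrary field $k$. The Fourier--Mukai partners of $X$ are exactly the quotients $X/A[d]$ with $d$ prime to $N$. If $E$ has a $k$-point (for instance, if $X$ has one, or if $k$ is finite or separably closed), then $X$ is its only partner. On the other hand, for every odd prime $\ell$ there is a bielliptic surface over $\Q$ with exactly $(\ell-1)/2$ partners.
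\end{thm}

Given a genus one fibration with integral fibers and a Brauer class on its total space, one can form the relative moduli space of twisted torsion-free sheaves of rank one and fixed degree. It carries a Brauer class of its own. We call this operation an \emph{elementary transform}, and a finite sequence of such operations a \emph{chain} (Section~\ref{sec:elem}). It applies to $f$. It also applies to $g$, once $P$ is replaced by the stack $[X/A]$. A chain over $[X/A]$ is \emph{admissible} if it preserves the local orders of the generic fiber, that is, the multiplicities of the fibers (Definition~\ref{def:adm}).

\begin{thm}\label{thm:twisted}
Let $(X,\alpha)$ be a twisted bielliptic surface over an arbitrary field $k$. Its twisted Fourier--Mukai partners are exactly the pairs $(Y,\beta)$ obtained in the following two steps.
\begin{enumerate}
\item Apply a chain over $E$ to $(X,\alpha)$, producing a twisted bielliptic surface $(Z,\gamma)$.
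\item Apply an admissible chain over $[Z/A_Z]$ to $(Z,\gamma)$.
\end{enumerate}
There are finitely many partners. At most six surfaces $Z$ occur, and $Y$ is the twist of $Z$ by an $A_Z$-torsor over $k$.
\end{thm}

Over finite or algebraically closed fields there is a complete invariant. Put $J=\Pic^0_{X/E}$. The smooth locus of $f$ has a class $x\in\HH^1(E,J)$, and the Leray spectral sequence gives a map $\Br(X)\to\HH^1(E,J)/\langle x\rangle$. Let $H(X,\alpha)\subset\HH^1(E,J)$ be generated by $x$ and a lift of the image of $\alpha$.

\begin{thm}\label{thm:torelli}
Let $(X,\alpha)$ be a twisted bielliptic surface over a finite or algebraically closed field of any characteristic.
\begin{enumerate}
\item A twisted variety $(Y,\beta)$ is a partner of $(X,\alpha)$ if and only if $Y$ is bielliptic and there are compatible isomorphisms of curves $E_Y\cong E_X$ and of group schemes $J_Y\cong J_X$ carrying $H(Y,\beta)$ onto $H(X,\alpha)$.
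\item The group $H(X,\alpha)$ has order at most $4$, and $(X,\alpha)$ has at most three partners. If $H(X,\alpha)$ is cyclic, the number of partners equals the number of its subgroups.
\item Three partners occur over every algebraically closed field, and over some finite field of every positive characteristic.
\end{enumerate}
\end{thm}

Bridgeland and Maciocia \cite{BrM} showed that a complex bielliptic surface is its only untwisted partner. Honigs, Lieblich and Tirabassi \cite[Theorem~1.2]{HLT} extended this to algebraically closed fields of characteristic at least $5$. Tochitani \cite{To}, building on Potter \cite{Po}, removed the restriction on the characteristic for surfaces with smooth Albanese map. These results concern algebraically closed fields and trivial Brauer classes, and they are contained in Theorem~\ref{thm:untwisted}. The theorems above show that uniqueness fails when either hypothesis is dropped. By contrast, twisted Enriques surfaces over algebraically closed fields of characteristic not $2$ have no other partners \cite{AW,HLT}. Brauer groups and twisted equivalences of complex bielliptic surfaces are studied in \cite{BFTV,Vo}, and we claim no novelty over $\mathbf C$. For curves of genus one over non-closed fields, see \cite{AKW,STV}. Over a general field we do not give a complete criterion for two pairs in Theorem~\ref{thm:twisted} to be isomorphic.

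The proofs use neither lifting to characteristic $0$ nor canonical covers. As in \cite{BrM,Po,To}, we simplify the image of a point by relative transforms along the two fibrations. Their effect on Brauer classes is given by the duality of C\u ald\u araru \cite{Ca} and Donagi--Pantev \cite{DP} (see also \cite{BB}), which we need over a stack. The main difficulty is to control the transforms along $g$, whose multiple fibers can be wild. We show that over $\kb$ the generic fiber of $g$ is determined up to sign by the groups that it generates locally, and then descend to $k$.

Section~\ref{sec:fib} constructs elementary transforms. Section~\ref{sec:biell} studies the two fibrations and the group $H(X,\alpha)$. Section~\ref{sec:fact} reduces an arbitrary equivalence to two chains, and Section~\ref{sec:proofs} proves the theorems.

\section{Twisted sheaves on genus one fibrations}\label{sec:fib}

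\subsection{Twisted kernels and action on cohomology}

We represent Brauer classes by $\G_m$-gerbes and write them additively. Recall that the Brauer group of a variety injects into that of its function field, and that the determinant of an $\alpha$-twisted perfect complex of rank $r$ trivializes $r\alpha$. By \cite[Theorem~1.1]{CS}, an equivalence $D(Y,\beta)\to D(X,\alpha)$ is the integral functor of a unique $(-\beta,\alpha)$-twisted kernel. It therefore remains an equivalence over $\kb$.

The following Chern character is defined whatever the order of $\alpha$. Fix a nonzero locally free $\alpha$-twisted sheaf $V$ and put
\[
\ch_V(\ms F)=\ch(\ms F\otimes V^\vee)\cdot\ch(V\otimes V^\vee)^{-1/2}.
\]
Then $\ch_{V\otimes V'}(\ms F\otimes\ms F')=\ch_V(\ms F)\ch_{V'}(\ms F')$, and $\ch_{V\otimes V^\vee}=\ch$ on untwisted complexes. Together with the projection formula and ordinary Grothendieck--Riemann--Roch, these identities show that the classes $\ch\cdot\sqrt{\mathrm{Td}}$ turn composition of kernels into composition of correspondences, and the identity kernel into the diagonal. So an equivalence induces an isomorphism on odd $\ell$-adic cohomology, for $\ell$ invertible in $k$.

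\begin{lem}\label{lem:type}
A twisted partner $(Y,\beta)$ of a twisted bielliptic surface is bielliptic.
\end{lem}
\begin{proof}
Equivalences commute with Serre functors, so $Y$ is a surface with torsion canonical bundle. Its odd cohomology has dimension $4$, so $b_1=2$.
\end{proof}

\subsection{Brauer classes in families of curves}

\begin{lem}\label{lem:local}
Let $X\to S$ be a flat projective morphism of regular schemes with one-dimensional fibers. Every $\alpha\in\Br(X)$ is trivial \'etale locally on $S$.
\end{lem}
\begin{proof}
The stack of invertible $\alpha$-twisted sheaves on the fibers is algebraic \cite{Li}. It is smooth over $S$ because $\HH^2(\oO)$ vanishes on curves. It surjects onto $S$ because a curve over an algebraically closed field has trivial Brauer group \cite[\S1]{Gr}. Hence it has sections \'etale locally.
\end{proof}

\begin{setting}\label{set}
Let $S$ be a connected regular scheme, or the quotient stack of a variety by an elliptic curve. Let $X\to S$ be representable, proper and flat, with geometrically integral fibers of arithmetic genus one. Let $\alpha\in\HH^2(X,\G_m)$ be trivial locally on $S$ in the smooth topology.
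\end{setting}

Put $J=\Pic^0_{X/S}$. The smooth locus $X^\circ\cong\Pic^1_{X/S}$ is a $J$-torsor; call its class $x$. The sheaf $\Pic_\alpha$ of invertible $\alpha$-twisted sheaves on the fibers is a $\Pic_{X/S}$-torsor. Since $\HH^1(S,\Z)=0$, it is a disjoint union of $J$-torsors, its \emph{components}. Their classes form a coset $a+\Z x$. We call $(x,a)$ a \emph{pair} of $(X,\alpha)$ over $S$, for any $a$ in this coset. Pairs commute with base change, and the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
\HH^2(S,\G_m)\to\{\text{locally trivial }\alpha\}\xrightarrow{\ \alpha\mapsto a\ }\HH^1(S,J)/\langle x\rangle\to\HH^3(S,\G_m).
\end{equation}

\subsection{Elementary transforms}\label{sec:elem}

In Setting~\ref{set}, assume that $S$ and $X$ are smooth over $k$, and that either $S$ is a curve or $X$ is a torsor under a constant elliptic curve. Then $X^\circ$ determines $X$, by uniqueness of relatively minimal models. When $X$ is a stack, $D(X,\alpha)$ denotes the category of twisted perfect complexes.

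Choose a component $Q$ of $\Pic_\alpha$, of class $a$. Let $\ms M$ be the stack of torsion-free $\alpha$-twisted sheaves of rank one on the fibers that have the same degree as the members of $Q$.

\begin{prop}\label{prop:elem}
The stack $\ms M$ is a $\G_m$-gerbe over a fibration $Y\to S$ that is locally isomorphic to $X\to S$. Write $-\beta$ for its class.
\begin{enumerate}
\item The universal sheaf on $Y\times_SX$ defines an equivalence $D(Y,\beta)\to D(X,\alpha)$, which restricts to equivalences on geometric fibers.
\item The class $\beta$ is trivial locally on $S$, and $(a,-x)$ is a pair of $(Y,\beta)$.
\end{enumerate}
\end{prop}
\begin{proof}
Locally on $S$, trivialize the gerbe so that $Q=\Pic^{-1}_{X/S}$. The map $q\mapsto\ms I_q$ identifies $X$ with the compactified $\Pic^{-1}_{X/S}$ \cite[Theorem~8.8]{AK}. Thus locally $Y=X$, the gerbe $\ms M$ is trivial, and the universal sheaf is the ideal $\ms I_\Delta$ of the relative diagonal. This kernel defines an equivalence for every genus one fibration, in any characteristic \cite[Proposition~2.16]{HLS}. A relative integral functor and its adjoint commute with flat base change, so the unit and counit can be tested locally on $S$. This proves (1).

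We have $Y^\circ=Q$, which identifies $\Pic^0_{Y/S}$ with $J$ and gives $Y^\circ$ the class $a$. Restricting the universal sheaf to $Y\times\{p\}$ defines a map $X^\circ\to\Pic_{-\beta}$, locally $p\mapsto\oO(-p)$. Under the local identification $Y=X$, an element $j\in J$ acts on $Y$ as translation by $-j$. The two signs cancel, so this map is $J$-equivariant. Hence $\Pic_{-\beta}$ has a component of class $x$, and $\Pic_\beta$ has one of class $-x$.
\end{proof}

We call $(Y,\beta)$ an \emph{elementary transform} of $(X,\alpha)$. A \emph{chain} over $S$ is a finite, possibly empty, sequence of elementary transforms. The moves $(x,a)\mapsto(x,a\pm x)$ and $(x,a)\mapsto(a,-x)$ generate $\SL_2(\Z)$. So the pairs reached by chains form exactly the $\SL_2(\Z)$-orbit of $(x,a)$, and chains preserve the group $\langle x,a\rangle$.

Twisted sheaves on a geometric fiber have numerical classes $(r,d)\in\Z^2$, where $r$ is the rank and $d$ is the Euler characteristic in some trivialization of the gerbe.

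\begin{lem}\label{lem:euclid}
Chains act on $\Z^2$ by isomorphisms. Any class on a geometric fiber of $X$ corresponds, under a suitable chain, to a class of rank zero.
\end{lem}
\begin{proof}
The kernel $\ms I_\Delta$ acts by $(r,d)\mapsto(d-r,-d)$, with inverse $(r,d)\mapsto(-d-r,-d)$. Here $d$ is computed in a trivialization for which $Q=\Pic^{-1}$. Changing $Q$ changes $d$ by an arbitrary multiple of $r$. If $r\ne0$ we can thus arrange $|d+r|<|r|$, and we conclude by induction.
\end{proof}

\begin{lem}\label{lem:finite}
If $S$ is a curve, chains starting at $(X,\alpha)$ reach only finitely many $(Y,\beta)$ up to isomorphism.
\end{lem}
\begin{proof}
The group $\langle x,a\rangle$ is finite, since $X$ has a multisection and $\alpha$ is torsion. By \eqref{eq:leray}, the $(Y,\beta)$ that are reached lie in finitely many orbits under addition of $\Br(S)$. Choose representatives $p_1=(X,\alpha),p_2,\dots,p_r$. Each has finitely many elementary transforms, since tensoring with an ample line bundle identifies components. Write each of these transforms as $p_j+c$ with $c\in\Br(S)$. The finitely many $c$ generate a finite group $B$. Elementary transforms commute with addition of $\Br(S)$, so the finite set $\{p_j\}+B$ is closed under them.
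\end{proof}

\section{Bielliptic surfaces}\label{sec:biell}

\subsection{The two fibrations}

We recall the classification of Bombieri and Mumford \cite{BM2,BM3}; see also the tables of \cite{Ma}. Over $\kb$ we have $X=(A\times C)/G$. Here $C$ is an elliptic curve or, in characteristic $2$ or $3$, possibly a cuspidal cubic, and $G\subset A$ is a finite subgroup scheme acting faithfully on $C$. In every case
\[
\text{the exponent $n$ of $G$ is $2$, $3$, $4$ or $6$.}
\]
The fibrations are $f\colon X\to A/G$ and $g\colon X\to C/G=\mathbf P^1$. We have $\chi(\oO_X)=0$, and $\Num(X)$ has rank $2$.

The general fiber $F$ of $g$ is a free $A$-orbit, and $F\cdot C=|G|$. The fiber over $t$ is $m_tF_t$, where $F_t=A/I_t$ is an orbit with stabilizer $I_t\subset G$. Comparing degrees over $A/G$ gives $m_t=|I_t|$. An integral curve is either an orbit or moves under $A$, so effective divisors are nef.

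These structures are defined over $k$ (see also \cite{Kr}). Indeed, over $\kb$ we have $A=(\Aut^0_X)_{\mathrm{red}}$, as $X$ is neither ruled nor abelian. So $A$ is the anti-affine part of $\Aut^0_X$, whose formation commutes with field extension \cite[\S3]{Bri}. The curve $E$ is the Albanese torsor, and $G$ is the kernel of the action of $A$ on $E$. The curve $P$ is the coarse space of the smooth proper stack $\ms P=[X/A]$. Let $U\subset P$ be the open set over which $A$ acts freely; it is also open in $\ms P$. Lemma~\ref{lem:local}, applied to $X\to E$ and to $X\times_{\ms P}X=A\times X\to X$, shows that Section~\ref{sec:elem} applies to any $(X,\alpha)$ over $E$, $U$ and $\ms P$.

We write $(x,a)$ for a pair over $E$, and $\xi$ for the class of the $A$-torsor $X$ over $\ms P$ or over $K=k(P)$. We will often use that a birational map between bielliptic surfaces is an isomorphism.

\begin{lem}\label{lem:period}
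The order $N$ of $\xi\in\HH^1(K,A)$ is a multiple of $n$. It equals $n$ if $E(k)\neq\emptyset$.
\end{lem}
\begin{proof}
A trivialization of $N\xi$ is a rational map $X\dashrightarrow A$ that is equivariant for $[N]\colon A\to A$. It factors through $E$, so $N$ kills $G$. The fiber of $f$ over a $k$-point reduces the structure group of $\xi$ to $G$, which gives $n\xi=0$.
\end{proof}

\begin{lem}\label{lem:order}
The class $x\in\HH^1(E,J)$ has order at most $4$. There is a divisor on $X$ whose degree on the fibers of $f$ divides a power of $n$.
\end{lem}
\begin{proof}
Suppose $C$ is cuspidal, in characteristic $p$. Then $J$ has geometric fibers $\G_a$, so it is killed by $p\le 3$. The group $G$ is not \'etale, since $X$ is smooth and $A\times C$ is not; thus $p\mid n$. The cusp of the generic fiber is a purely inseparable point, and its closure is the required divisor.

Suppose $C$ is smooth. The group $G$ acts on $X$ over $E$. Let $G'\subset G$ be the subgroup acting by translations, and let $T\subset X$ be the preimage of the fixed scheme of $G/G'$ in $X/G'$. Over $\kb$, the group $G/G'$ is a nontrivial abelian subgroup of $\Aut(C,0)$. It is therefore generated by an element $\sigma$ of order $2$, $3$, $4$ or $6$, and this order divides $n$. Correspondingly $(1-\sigma)^2$ is a unit times $e=4$, $3$, $2$ or $1$. Since $G$ is commutative, $G'\subset\ker(1-\sigma)$. After pulling back along $A\to E$, we see that $T$ is a torsor under
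\[
(1-\sigma)^{-1}(G')\subset\ker(1-\sigma)^2=J[e].
\]
So $T$ has degree dividing $e^2$ over $E$, and its image in $X/J[e]$ is a section. Hence $ex=0$.
\end{proof}

\subsection{Multiple fibers}

In this subsection $k=\kb$. For $t\in P(k)$, let $\oO_t$ be the henselian local ring and $K_t$ its fraction field. For $\eta\in\HH^1(K,A)$, let $\eta_t$ be its image in $\HH^1(K_t,A)$. We use three standard facts.
\begin{enumerate}
\item[(a)] The order of $\xi_t$ is $m_t$. Indeed $m_t$ is the index of this torsor, and period equals index since $\Br(K_t)=0$.
\item[(b)] If $\eta_t=0$ for all $t$, then $\eta=0$. Indeed this Tate--Shafarevich group is $\Br(A\times\mathbf P^1)=0$ \cite[\S4]{Gr}. In particular $n=\operatorname{lcm}(m_t)$.
\item[(c)] Let $l_t$ be the length at $t$ of the torsion of $R^1g_*\oO_X$. The point $t$ is \emph{tame} if $l_t=0$ and \emph{wild} otherwise. By \cite[Theorem~2 and Proposition~4]{BM2},
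\[
\omega_X\cong g^*\oO\bigl(-2+\textstyle\sum l_t\bigr)\otimes\oO\bigl(\sum c_tF_t\bigr),\qquad 0\le c_t<m_t.
\]
At a tame point, $c_t=m_t-1$ and the normal bundle of $F_t$ has order $m_t$.
\end{enumerate}
Put $\delta_t=l_t+c_t/m_t$. Since $\omega_X$ is torsion,
\begin{equation}\label{eq:delta}
\textstyle\sum_t\delta_t=2,\qquad \delta_t=1-1/m_t\ \text{ if $t$ is tame},\qquad \delta_t\ge1\ \text{ if $t$ is wild}.
\end{equation}
In particular there are at most four multiple fibers. The next two lemmas are variants of restrictions found by Katsura and Ueno \cite{KU}.

\begin{lem}\label{lem:tame}
Let $t$ be tame. If $\eta\in\HH^1(K,A)$ satisfies $\eta_t\in\langle\xi_t\rangle$ and $\eta_s=0$ for all $s\neq t$, then $\eta=0$.
\end{lem}
\begin{proof}
By (b), $n\eta=0$. Since $A(K)=A(k)$ is divisible, $\HH^1(K,A)[n]=\HH^1_{\mathrm{fppf}}(K,A[n])$. A character $\psi\colon A[n]\to\mu_n$ therefore defines maps
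\[
r_s\colon\HH^1(K,A)[n]\to K^\times/K^{\times n}\xrightarrow{\ v_s\ }\Z/n,
\]
where $v_s$ is the valuation at $s$. Their sum is zero. If a class vanishes in $\HH^1(K_s,A)$, its $A[n]$-torsor over $K_s$ is the boundary of a point of $A(K_s)=A(\oO_s)$. It then extends over $\oO_s$, so $r_s$ kills the class. Thus $r_t(\eta)=0$, and it suffices to find $\psi$ for which $r_t(\xi)$ has order $m_t$.

The normal bundle of $F_t$ is $A$-linearized, so it is given by a character of $I_t$. Extend this character to $\psi$. Through the $G$-torsor $A\times C\to X$, the character $\psi|_G$ defines a line bundle $L$ on $X$ whose restriction to $F_t$ is the normal bundle. The class $\xi$ is induced by the generic fiber of $C\to P$, a $G$-torsor. Hence there is a rational function $\phi$ on $C$ of weight $\psi^{\pm1}$ that is a rational section of $L$ and satisfies $r_s(\xi)=\pm v_s(\phi^n)$. Its divisor on $X$ is $\sum e_sF_s$, with $e_s/m_s=v_s(\phi^n)/n$. Restricting to $F_t$ and using (c) gives $e_t\equiv1\pmod{m_t}$. So $v_t(\phi^n)/n$ has order $m_t$ in $\Q/\Z$.
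\end{proof}

\begin{lem}\label{lem:wild}
If there are two wild points, both have multiplicity at most $2$.
\end{lem}
\begin{proof}
Let $t,t'$ be wild with $m_t>2$. By \eqref{eq:delta}, $l_t=l_{t'}=1$, the other $l_s$ vanish, and all $c_s$ vanish. So $\omega_X\cong\oO_X$ and $h^1(\oO_X)=2$. The restriction map $\HH^1(\oO_X)\to\HH^1(\oO_{2F_t})$ kills the torsion of $R^1g_*\oO_X$ at $t'$, so it has rank at most $1$. It is surjective by Serre duality, because $\HH^0(\oO_X)\to\HH^0(\oO_X(2F_t))$ is bijective when $m_t>2$. But the normal bundle of $F_t$ is trivial by adjunction, so $h^1(\oO_{2F_t})=h^0(\oO_{2F_t})=2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:sign}
If $\xi'\in\HH^1(K,A)$ satisfies $\langle\xi'_t\rangle=\langle\xi_t\rangle$ for all $t$, then $\xi'=\pm\xi$.
\end{prop}
\begin{proof}
Each $m_t$ divides $4$ or $6$, so $\xi'_t=\pm\xi_t$, with a sign depending on $t$. The sets $\Sigma_\pm=\{t:(\xi\pm\xi')_t\ne0\}$ therefore partition $\{t:m_t>2\}$. If $\xi'\neq\pm\xi$, both are nonempty by (b). By Lemma~\ref{lem:tame}, each is either a single wild point or has at least two points. Its contribution to $\sum\delta_t$ is at least $1$ in the first case and at least $4/3$ in the second. So both are single wild points, contradicting Lemma~\ref{lem:wild}.
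\end{proof}

\begin{cor}\label{cor:br}
The group $\Br(X)$ is killed by $2$ or has order $3$. If it is not cyclic, then $g$ has exactly four multiple fibers, all tame and double.
\end{cor}
\begin{proof}
Let $M=\{\eta:\eta_t\in\langle\xi_t\rangle\text{ for all }t\}$. By (a) and (b), $M\subset\prod\Z/m_t$, with $\xi=(1,\dots,1)$. The order of $\xi$ is the exponent of $M$, so $\langle\xi\rangle$ is a direct summand. By Lemma~\ref{lem:local} for $g$, sequence \eqref{eq:leray} and $\Br(K)=0$, we have $\Br(X)\subset M/\langle\xi\rangle$.

If $n\mid4$ and $\eta\in M$, Proposition~\ref{prop:sign} applies to $\xi+2\eta$ and gives $2\eta\in\langle\xi\rangle$. If $n\mid 6$, the $2$-part of $M$ is killed by $2$. Suppose that $\Br(X)[3]\ne0$, and that exactly $s$ of the $m_t$ are divisible by $3$. Then $M[3]\subset(\Z/3)^s$ has dimension at least $2$. It is a proper subspace, since otherwise we could change the sign of the $3$-part of $\xi$ at just one point. So $s\ge3$, and \eqref{eq:delta} forces the multiplicities to be $(3,3,3)$. Then $|M|=9$ and $|\Br(X)|=3$.

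If $\Br(X)$ is not cyclic, then $\dim M[2]\ge3$. If only three $m_t$ were even, $M[2]$ would contain a class supported at each one of these points. All three would be wild by Lemma~\ref{lem:tame}, contradicting \eqref{eq:delta}. So there are four multiple fibers, and \eqref{eq:delta} makes them tame and double.
\end{proof}

\subsection{The group \texorpdfstring{$H(X,\alpha)$}{H}}

In this subsection $k$ is finite or algebraically closed, so $\Br(E)=0$. Put $H=H(X,\alpha)=\langle x,a\rangle$. Write $X_z$ for the surface whose smooth locus over $E$ has class $z$, and $A_z\supset G_z$ for its groups. We use this only for $z=0$ and for classes reached by chains from $(X,\alpha)$. Since $X_0$ is an elementary transform of $(X,0)$, all these surfaces are bielliptic by Lemma~\ref{lem:type}.

A section of $X_0\to E$ over $\kb$ has self-intersection zero by adjunction. So it is one of the curves $F_t$, with $I_t=G_0$. It follows that
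\begin{equation}\label{eq:mw}
|J(E_\kb)|\le4 .
\end{equation}

\begin{lem}\label{lem:Hbar}
Let $k=\kb$. Then $H$ is cyclic of order at most $3$, or $H\cong(\Z/2)^2$. In the second case the following hold.
\begin{enumerate}
\item We have $G_z=A_z[2]$ for $0\ne z\in H$. In characteristic $2$ the curve $C$ is cuspidal.
\item The action of $A$ on $(E,J)$ lifts to every torsor $X_z^\circ$ with $z\in H$.
\item If $\act,\pr\colon A\times X\to X$ are the action and the projection, then $\act^*\alpha-\pr^*\alpha$ comes from $\Br(A\times E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\HH^3(E,\G_m)=0$, sequence \eqref{eq:leray} gives $\HH^1(E,J)=\Br(X_0)$. The first assertion follows from Corollary~\ref{cor:br}.

Let $H\cong(\Z/2)^2$. By the same corollary, the zero section of $X_0$ underlies a tame double fiber. So $G_0$ has order $2$ and has a nontrivial character, that is, $G_0=\mu_2$. The action of $A_z$ on the compactified Jacobian $X_0$ of $X_z$ gives an isogeny $A_z\to A_0$ over $\Aut^0_E$. Hence there is a surjection $G_z\to\mu_2$ whose kernel acts on $C$ by translations.

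In characteristic not $2$, a lift of $-1\in\mu_2$ acts on $C$ as a reflection. It has order $2$, and the translations commuting with it are killed by $2$. In characteristic $2$, the curve $C$ is cuspidal, because an elliptic curve has no infinitesimal group automorphisms. The kernel then lies in $\G_a$, and $G_z$ is the product of this kernel and $\mu_2$. In both cases $G_z\subset A_z[2]$. If $G_z$ has order $2$, a reduced double fiber is a section, and $z=0$. This proves (1).

By (1), for $z\neq0$ the isogeny $A_z\to\Aut^0_E$ is isomorphic to multiplication by $2$. This identifies $A_z$ with $A$. The induced actions on $J$ agree, since there is only one homomorphism $A\to A_0$ over $\Aut^0_E$. This proves (2). Thus $\act^*\alpha$ and $\pr^*\alpha$ have the same pairs over $A\times E$, and (3) follows from \eqref{eq:leray}.
\end{proof}

\begin{lem}\label{lem:Hfin}
If $k$ is finite, then $|H|\le4$.
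\end{lem}
\begin{proof}
Suppose first that $\alpha_\kb=0$. Write $\NS$ and $\Num$ for the groups of $X_\kb$, let $T$ be the torsion of $\NS$, and put $\lambda=|G|/n$. Since $n=\operatorname{lcm}(m_t)$, the class $F/n$ lies in $\Num$; it has degree $\lambda$ on $C$. As period equals index over $\kb(P)$, there is a divisor $D$ with $D\cdot F=n$. The number $D^2=2(D\cdot C)/\lambda$ is even, so $\lambda\mid D\cdot C$. Subtracting a multiple of $F/n$ from $D$ shows that $C/\lambda\in\Num$. Now $J(E_\kb)$ is the group of classes in $\NS$ of degree $0$ on $C$, modulo $\Z C$. So \eqref{eq:mw} gives $\lambda|T|\le4$.

By Lang's theorem and $\Br(k)=0$, the group $\Pic(X)$ surjects onto the Galois invariants of $\NS$, and $\langle\alpha\rangle$ injects into $\HH^1(k,\NS)$. The Galois group acts trivially on $\Num$, so there is an exact sequence
\[
\Pic(X)\to\Num\to\HH^1(k,T)\to\HH^1(k,\NS)\to0 .
\]
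If $i$ is the index of the image of the first map, then $i\cdot\ord(\alpha)\le|\HH^1(k,T)|\le|T|$. A line bundle of class $iF/n$ shows that $\ord(x)\le i\lambda$. Hence $|H|=\ord(x)\ord(\alpha)\le\lambda|T|\le 4$.

In general, let $\bar H$ be the image of $H$ over $\kb$. If $\bar H$ is cyclic, a chain makes $a_\kb=0$, and we are in the case just treated. Otherwise $\bar H\cong(\Z/2)^2$. In characteristic $2$, Lemma~\ref{lem:Hbar} shows that $2$ kills $J$, and we are done.

In odd characteristic, the first case applied to $2\alpha$ gives $|H|\le8$. So $\ker(H\to\bar H)$ has order at most $2$, and $2z=0$ for some $z\in\{x,a,x+a\}$. By Lemma~\ref{lem:Hbar}, $A$ acts faithfully on all three torsors, and $G=A[2]$. The unique nonzero element of $A[2]$ acting trivially on $J$ is rational. It acts on the three torsors as translation by nonzero $2$-torsion sections $s$, $s'$ and $s+s'$. By \eqref{eq:mw}, every element of $J(E_\kb)$ is therefore rational.

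The $E_\kb$-automorphisms of $X_z$ inducing $-1$ on $J$ form a torsor under $J(E_\kb)$. One of them is rational because $2z=0$, so all of them are. The two remaining nonzero elements of $A[2]$ act in this way, so they are rational. Their action on $X_x$ and $X_a$ gives $x=-x$ and $a=-a$. Hence $|H|=4$.
\end{proof}

\section{Factorization of twisted Fourier--Mukai kernels}\label{sec:fact}

\subsection{Images of points}

Over $\kb$, the Chern character identifies the rational numerical Grothendieck group of a twisted bielliptic surface with $\Q\oplus\Num_\Q\oplus\Q$. The Euler form is
\[
\chi\bigl((r,c,s),(r',c',s')\bigr)=rs'+r's-c\cdot c'.
\]
The next lemma adapts an argument of Mukai, in the form used in \cite{BrM}.

\begin{lem}\label{lem:sheaf}
Let $\Phi\colon D(Y,\beta)\to D(X,\alpha)$ be an equivalence of twisted bielliptic surfaces over $\kb$. For every closed point $y$, the complex $\Phi(\oO_y)$ is a shift of a sheaf.
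\end{lem}
\begin{proof}
We first show that $\chi(\ms F,\ms F)\le0$ if $\ms F$ is torsion, or torsion-free and slope semistable. In the torsion case this holds because effective divisors are nef. In the other case let $L\in f^*\Pic^0(E)$. A nonzero map $\ms F\to\ms F\otimes L$ identifies the reflexive hull of a stable factor of $\ms F$ with that of a stable factor of $\ms F\otimes L$. Taking determinants, we see that this happens for only finitely many $L$. The same holds for maps $\ms F\otimes L\to\ms F\otimes\omega_X$. For any other $L$ we get $\chi(\ms F,\ms F)=\chi(\ms F,\ms F\otimes L)\le0$.

Let $\ms H$ be a nonzero cohomology sheaf of $\Phi(\oO_y)$. Then $\ms H\otimes\omega_X\cong\ms H$. Let $\ms F\subset\ms H$ be the torsion subsheaf if that is nonzero, and the maximal slope semistable subsheaf of maximal slope otherwise. Put $\ms G=\ms H/\ms F$. Both sheaves are invariant under $\otimes\,\omega_X$. Serre duality gives
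\[
\dim\Ext^1(\ms F,\ms F)=2\dim\Hom(\ms F,\ms F)-\chi(\ms F,\ms F)\ge2,
\]
and also $\Ext^2(\ms G,\ms F)\cong\Hom(\ms F,\ms G)^\vee=0$. These two vanishings imply that $\Ext^1(\ms F,\ms F)$ survives in the spectral sequence of the filtration $\ms F\subset\ms H$. So $\dim\Ext^1(\ms H,\ms H)\ge2$.

On a surface, the term $\bigoplus_i\Ext^1(\ms H^i,\ms H^i)$ survives in the spectral sequence computing the self-extensions of a complex from its cohomology sheaves $\ms H^i$. Since $\dim\Ext^1(\oO_y,\oO_y)=2$, only one $\ms H^i$ is nonzero.
\end{proof}

\subsection{Chains over the quotient stack}

Let $(Z,\gamma)$ be a twisted bielliptic surface over any field $k$. In this subsection $A$, $\ms P$, $P$, $U$ and $\xi$ refer to $Z$. Let $(Y,\beta)$ be the end of a chain over $\ms P$ starting at $(Z,\gamma)$. The smooth proper stack $Y$ is an $A$-torsor over $\ms P$; call its class $\xi'$.

\begin{defn}\label{def:adm}
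The chain is \emph{admissible} if, over $\kb$, the class $\xi'_t$ has order $m_t$ for every $t\in P(\kb)$.
\end{defn}

\begin{prop}\label{prop:adm}
The following are equivalent.
\begin{enumerate}
\item The stack $Y$ is a projective surface.
\item The restriction $(Y_U,\beta)$ extends to a twisted variety mapping to $P$.
\item The chain is admissible.
\end{enumerate}
If they hold, then $Y$ is bielliptic and $\xi'=\pm\xi+\tau$ in $\HH^1(\ms P,A)$ for some $\tau\in\HH^1(k,A)$. Under the resulting isomorphisms $Y_\kb\cong Z_\kb$, the classes $\beta$ and $\gamma$ generate the same subgroup of $\Br(Z_\kb)$.
\end{prop}
\begin{proof}
Clearly (1) implies (2). Let $(\xi,\eta)$ and $(\xi',\eta')$ be pairs of $(Z,\gamma)$ and $(Y,\beta)$. They generate the same group. Work over $\kb$ and fix $t$. By Lemma~\ref{lem:local}, $\gamma$ is trivial over $\oO_t$. So on $\ms P\times_P\operatorname{Spec}\oO_t$ the class $\eta$ is a multiple of $\xi$, and $\xi'=e\xi$ for some integer $e$. In particular $\langle\xi'_t,\eta'_t\rangle=\langle\xi_t\rangle$.

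If (2) holds, Lemma~\ref{lem:local} also gives $\eta'_t\in\langle\xi'_t\rangle$, and (3) follows. If (3) holds, then $e$ is prime to $m_t=|I_t|$. The stabilizers of $Y$ over $t$ are the kernel of $[e]\colon I_t\to A$, so they are trivial. Thus $Y$ is a smooth proper algebraic space of dimension two, hence a projective surface. It is bielliptic by Lemma~\ref{lem:type}.

Proposition~\ref{prop:sign} now gives $\xi'=\pm\xi$ over $\kb(P)$. Rational sections of $A$-torsors over smooth bases extend, so this equality holds on $\ms P_\kb$. For every $k$-algebra $R$ we have $A(\ms P_R)=A(P_R)=A(R)$. The sections of $\xi'\mp\xi$ therefore form an $A$-torsor over $k$, whose class is the required $\tau$. The last assertion follows from $\langle\xi,\eta\rangle=\langle\xi',\eta'\rangle$ and \eqref{eq:leray} over $\kb(P)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $k$ be finite or algebraically closed, and let the chain be admissible. Suppose that over $\kb$ either $\beta=0$ or $H(Y,\beta)\cong(\Z/2)^2$. Then $(Y,\beta)\cong(Z,\gamma)$.
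\end{prop}
\begin{proof}
Since $\HH^1(k,A)=0$, Proposition~\ref{prop:adm} lets us identify $Y$ with $Z$ over $\ms P$. Then $\beta_\kb=\gamma_\kb$, because $\beta_\kb$ has order at most $2$. The kernel $\ms K$ of the chain lives on $Z\times_{\ms P}Z=A\times Z$ and is twisted by $\act^*\gamma-\pr^*\beta$. Its restriction $\ms K_z$ to a geometric fiber $A\times\{z\}$ is the image of a point under an equivalence of curves. So after a shift, $\ms K$ is a flat family of simple sheaves. If their rank is zero, $\ms K$ is an invertible twisted sheaf on the graph of an isomorphism $(Y,\beta)\cong(Z,\gamma)$. Otherwise $\ms K$ is locally free, of some rank $r>0$.

Over $\kb$, the twisting class of $\ms K$ is the pullback of some $\theta\in\Br(A\times E)$. This is trivial if $\beta_\kb=0$, and is Lemma~\ref{lem:Hbar}(3) otherwise. Hence $\det\ms K$ defines an $E$-morphism from $Z$ to a component of $\Pic_{r\theta}$, taken for the fibration $A\times E\to E$. This component is an $A$-torsor of finite order, so it has a finite $E$-morphism to $A\times E$. Every morphism $Z\to A$ contracts the Albanese fibers. Thus $\det\ms K_z$ is constant along each such fiber. So is $\ms K_z$, since a simple bundle on an elliptic curve is determined by its rank and determinant \cite{At}.

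Choose a section of $Z\to E$ \'etale locally on $E_\kb$, and let $\ms V$ be the restriction of $\ms K$ to the corresponding copy of $A\times E$. By Grauert's theorem, $L=\pr_*\ms Hom(\ms V,\ms K)$ is invertible and $\ms K\cong\ms V\otimes\pr^*L$. As $k$ is perfect, it follows that the $(\gamma-\beta)$-twisted bundle $\ms K|_{\{0\}\times Z}$ is of the form $L^{\oplus r}$ \'etale locally on $E$. By Krull--Schmidt on geometric fibers, the classes of these $L$ glue to a section of $\Pic_{\gamma-\beta}$ over $E$. By \eqref{eq:leray}, $\gamma-\beta$ comes from $\Br(E)=0$.
\end{proof}

\subsection{Reduction to two chains}

\begin{prop}\label{prop:fact}
Let $(Y,\beta)$ be a partner of a twisted bielliptic surface $(X,\alpha)$ over any field. There are a chain over $E$ from $(X,\alpha)$ to a twisted bielliptic surface $(Z,\gamma)$, and an admissible chain over $[Z/A_Z]$ from $(Z,\gamma)$ to $(Y,\beta)$.
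\end{prop}
\begin{proof}
Let $\Phi\colon D(Y,\beta)\to D(X,\alpha)$ be an equivalence, and let $v$ be the numerical class of $\Phi(\oO_y)$ for $y\in Y(\kb)$. It is isotropic.

\emph{Step 1: the first chain.} Let $\Pi_f$ and $\Pi_g$ be the planes of classes $(0,c,s)$ with $c\in\Q C$ and $c\in\Q F$, respectively. Their union is the set of isotropic classes of rank zero. The plane $\Pi_f$ is spanned by the sheaves on one fiber of $f$. Choose $0\ne w\in\Pi_f$ with $\chi(w,v)=0$, taking $w=v$ if $v\in\Pi_f$. By Lemma~\ref{lem:euclid}, there is a chain over $E$, ending at some $(Z,\gamma)$, under which $w$ becomes a multiple of the class of a point. The surface $Z$ is bielliptic by Lemma~\ref{lem:type}, and $Z\to E$ is its Albanese map.

Replace $\Phi$ by the resulting equivalence $D(Y,\beta)\to D(Z,\gamma)$, and let $g$, $P$ and $U$ refer to $Z$. Now $v$ is orthogonal to the class of a point, so it has rank zero. The chain preserves $\Pi_f$. So if $v\in\Pi_f$, then $v=w$ is a multiple of the class of a point. In all cases $v\in\Pi_g$.

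\emph{Step 2: a map to $P$.} By Lemma~\ref{lem:sheaf} and semicontinuity, the kernel $\ms K$ of $\Phi$ is, after a shift, a sheaf flat over $Y$. Since $v\in\Pi_g$, each $\ms K_y$ is supported on finitely many fibers of $g$. Being simple, it is supported on just one.

For an affine open $W\subset P$, let $Y_W$ be the open set of $y$ for which $\ms K_y$ is supported over $W$. Functions on $W$ act on $\ms K|_{Y_W\times Z}$. The endomorphisms of a flat family of simple sheaves are the functions on its base \cite[\S5]{AK}, so we get a ring map $\oO(W)\to\oO(Y_W)$. These maps glue to a morphism $h\colon Y\to P$ such that $\ms K$ is a sheaf on $Y\times_PZ$. The morphism $h$ is surjective, because $\Phi$ is essentially surjective.

\emph{Step 3: the second chain.} Choose $y\in Y(\kb)$ lying over $U$. Lemma~\ref{lem:euclid} gives a chain over $[Z/A_Z]$, ending at some $(Y',\beta')$, under which $\ms K_y$ acquires rank zero on its fiber. Over $U$, compose $\Phi$ with the inverse of the equivalence attached to this chain. The composite has a kernel on $Y_U\times_UY'_U$. Its restriction to each geometric point of $Y_U$ is a simple complex on a smooth curve, hence a shifted simple sheaf. These sheaves all have rank zero, since $Y_U$ is connected, so they have length one.

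Up to shift, the kernel is thus an invertible twisted sheaf on the graph of a $U$-morphism $\phi\colon Y_U\to Y'_U$, and $\phi^*\beta'=\beta$. The composite preserves $\Hom$ and $\Ext^1$ between skyscraper sheaves. So $\phi$ is injective on geometric points and on tangent vectors. It is also proper, hence an isomorphism. Condition (2) of Proposition~\ref{prop:adm} therefore holds. The chain is admissible and $Y'$ is bielliptic, so $\phi$ extends to an isomorphism $(Y,\beta)\cong(Y',\beta')$.
\end{proof}

\section{Proof of Theorems \ref{thm:untwisted}, \ref{thm:twisted} and \ref{thm:torelli}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
The two steps produce partners by Propositions~\ref{prop:elem} and~\ref{prop:adm}. They produce all partners by Proposition~\ref{prop:fact}. The pair $(Y,\beta)$ is determined by its restriction to $U$, so finiteness follows from Lemma~\ref{lem:finite}, applied over $E$ and then over $U$. Proposition~\ref{prop:adm} shows that $Y$ is a twist of $Z$ by an $A_Z$-torsor.

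Each of $x$, $a$ and $x+a$ is the class of a bielliptic surface, so it has order at most $4$ by Lemma~\ref{lem:order}. Hence $\langle x,a\rangle$ is killed by $3$ or by $4$. The class of $Z^\circ$ is $dx+ca$ with $\gcd(c,d)=1$, and opposite classes give isomorphic surfaces. Up to sign there are six primitive vectors modulo $4$ and four modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}]
Let $d$ be prime to $N$. The elementary transform of $(X,0)$ over $\ms P$ with $Q=\Pic^d$ has class $d\xi$. It is admissible because each $m_t$ divides $N$, and it has the form $(X/A[d],\beta)$. A line bundle on $X$ of degree $e$ on the fibers of $g$ corresponds to a $\beta$-twisted complex of rank $d-e$. We can take $e=0$. We can also take $e=N^2$, since the generic fiber of $g$ has a map of degree $N^2$ to $A_K$. As $d$ and $d-N^2$ are coprime, $\beta=0$. So $X/A[d]$ is a partner.

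Conversely, let $Y$ be a partner, and let $(Z,\gamma)$ be as in Proposition~\ref{prop:fact}. Write $z$ for the class of $Z^\circ$ over $E$. Observe that if $\gamma=0$, then $\langle z\rangle=\langle x\rangle$, so $z=\pm x$ by Lemma~\ref{lem:order} and $Z\cong X$. Proposition~\ref{prop:adm} gives $\gamma_\kb=0$ and $Y_\kb\cong Z_\kb$. By the observation, $X$, $Y$ and $Z$ are isomorphic over $\kb$, so they have the same $n$. We now show that $\gamma$ is killed by two coprime integers.

By Lemma~\ref{lem:order}, $X$ has a divisor whose degree $\lambda$ on the fibers of $f$ divides a power of $n$. The restrictions of line bundles on $X$ to such a fiber span a group containing $\lambda\Z^2$. The first chain acts on $\Z^2$ by an isomorphism, so there is a $\gamma$-twisted complex of rank $\lambda$. Thus $\lambda\gamma=0$.

Let $\Psi\colon D(Y)\to D(Z,\gamma)$ be given by the second chain. Under $\Psi^{-1}$, a general point of $Z_\kb$ goes to a class $u=r[\oO_F]+e[\oO_y]$, where $F$ is a general fiber of $Y\to P$. Then $\Psi(\oO_Y)$ has rank $\chi(\oO_Y,u)=e$, so $e\gamma=0$. Since $\gamma_\kb=0$, the object $\Psi^{-1}(\oO_{Z_\kb})$ is defined, and it pairs with $u$ to give $1$. Numerically $[\oO_F]=m_t[\oO_{F_t}]$, so $e$ is prime to every $m_t$. Hence $e$ is prime to $n$, and so to $\lambda$.

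Therefore $\gamma=0$ and $Z\cong X$. Both ends of the second chain are now untwisted, so their generic fibers generate the same subgroup of $\HH^1(K,A)$. Thus $Y$ has class $d\xi$ for some $d$ prime to $N$. It is birational, and hence isomorphic, to $X/A[d]$. If $E(k)\ne\emptyset$, then $N\in\{2,3,4,6\}$ by Lemma~\ref{lem:period}. So $d\equiv\pm1\pmod N$ and $Y\cong X$.

For the last assertion, let $A$ and $C$ be elliptic curves over $\Q$, and suppose $A$ has a rational point $q$ of order $2$. An elliptic curve over a number field has torsors of every order \cite{ClS}; let $T$ be an $A$-torsor of order $\ell$. Let $X$ be the quotient of $T\times C$ by $(s,c)\mapsto(s+q,-c)$. Then $\xi$ is the sum of $[T]$ and a class of order $2$, so $N=2\ell$. There are thus at most $(\ell-1)/2$ partners. The Albanese torsor $E=T/\langle q\rangle$ has order $\ell$, and that of $X/A[d]$ has class $d[E]$. An elliptic curve over $\Q$ has only the automorphisms $\pm1$ over $\Q$. So the curves of classes $d[E]$ and $d'[E]$ are isomorphic only if $d'\equiv\pm d\pmod\ell$.
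\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
By Lemmas~\ref{lem:Hbar} and~\ref{lem:Hfin}, the group $H=H(X,\alpha)$ has order at most $4$. Hence $\SL_2(\Z)$ acts transitively on its generating pairs. Since $\Br(E)=0$, sequence \eqref{eq:leray} shows that a twisted surface over $E$ is determined by its pair. So any $(Y,\beta)$ with the same triple $(E,J,H)$ is reached from $(X,\alpha)$ by a chain, and is a partner.

Conversely, let $(Y,\beta)$ be a partner. Chains over the Albanese curve preserve the triple, so we may replace $(Y,\beta)$ by the end of such a chain. By Lemma~\ref{lem:Hbar} we can then assume that over $\kb$ either $\beta=0$ or $H(Y,\beta)\cong(\Z/2)^2$. Propositions~\ref{prop:fact} and~\ref{prop:rigid} show that $(Y,\beta)$ is reached from $(X,\alpha)$ by a chain over $E$. This proves (1).

The generating pairs $(y,b)$ and $\pm(y,b+ey)$, for $e\in\Z$, give isomorphic twisted surfaces. If $H$ is cyclic of order at most $4$, a generating pair is determined up to these changes by the subgroup $\langle y\rangle$, and every subgroup occurs. Different subgroups give different surfaces, since the order of $y$ is an invariant of $Y$. If $H\cong(\Z/2)^2$, the pair is determined up to these changes by the nonzero element $y$. This proves (2).

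For (3), let $k=\kb$, and choose an elliptic curve $A$ with $A[2]\cong\mu_2\times\Z/2$. We choose a curve $C$ with an action of $\mu_2$ and a commuting group of translations $B\cong(\Z/2)^2$, as follows.
\begin{itemize}
\item In characteristic not $2$, let $C$ be an elliptic curve with $\Aut(C,0)=\{\pm1\}$. Let $\mu_2$ act by inversion, and put $B=C[2]$.
\item In characteristic $2$, let $C$ be the cuspidal cubic, with coordinate $t$ on its smooth locus $\G_a$. Let $\mu_2$ act by the vector field $\partial=(t+t^2+t^4)\,d/dt$, which satisfies $\partial^2=\partial$ and is regular and nonvanishing at the cusp. Let $B$ be the group of roots of $t+t^2+t^4$.
\end{itemize}
For $b\in B$ put $S_b=(A\times C)/A[2]$, where $\Z/2$ acts on $C$ as translation by $b$. These surfaces are bielliptic \cite{BM2,BM3}. The surface $S_0$ has a section over $E=A/A[2]$. The surface $S_b$ is its twist by the double cover $A/\mu_2\to E$, acting through translation by $b$. So the class $x_b\in\HH^1(E,J)$ of $S_b^\circ$ is additive in $b$. It is nonzero for $b\ne0$, because $|G|=4$ for $S_b$ while $|G|=2$ for $S_0$.

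Let $b_1,b_2$ be a basis of $B$. Since $\HH^3(E,\G_m)=0$, there is $\alpha\in\Br(S_{b_1})$ with pair $(x_{b_1},x_{b_2})$. Each of the three surfaces $S_b$ with $b\ne0$ underlies a partner of $(S_{b_1},\alpha)$. It remains to distinguish them.

After composing with an element of $A$, an isomorphism $S_b\cong S_{b'}$ preserves the Albanese fiber over $0$. It then gives an automorphism of $C$ conjugating $\mu_2\times\langle b\rangle$ to $\mu_2\times\langle b'\rangle$. The linear part of this automorphism sends $b$ to $b'$. In characteristic not $2$ the linear part is $\pm1$, so $b=b'$. In characteristic $2$ the automorphism has the form $t\mapsto ct+c'$. It normalizes the identity component $\mu_2$, so it preserves $\partial$. Comparing coefficients of $t^2$ gives $c=1$, and again $b=b'$.

Finally, over $\overline{\mathbf F}_p$ these three twisted surfaces and their equivalences are defined over some finite field.
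\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} N.~Addington and A.~Wray, \emph{Twisted Fourier--Mukai partners of Enriques surfaces}, Math. Z. 297 (2021), 1239--1247.

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{AKW} B.~Antieau, D.~Krashen and M.~Ward, \emph{Derived categories of torsors for abelian schemes}, Adv. Math. 306 (2017), 1--23.

\bibitem{At} M.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem{BB} O.~Ben-Bassat, \emph{Twisting derived equivalences}, arXiv:math/0606631.

\bibitem{BFTV} J.~Bergstr\"om, E.~Ferrari, S.~Tirabassi and M.~Vodrup, \emph{On the Brauer group of bielliptic surfaces}, arXiv:1910.12537.

\bibitem{BM2} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

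\bibitem{BM3} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem{BrM} T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001), 677--697; version with erratum, arXiv:1909.08968.

\bibitem{Bri} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017), 53--126.

\bibitem{Ca} A.~C\u ald\u araru, \emph{Derived categories of twisted sheaves on elliptic threefolds}, J. Reine Angew. Math. 544 (2002), 161--179.

\bibitem{CS} A.~Canonaco and P.~Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. 212 (2007), 484--503.

\bibitem{ClS} P.~Clark and S.~Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory 4 (2010), 151--174.

\bibitem{DP} R.~Donagi and T.~Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. 193 (2008), no.~901.

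\bibitem{Gr} A.~Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{HLS} D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'in and F.~Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. 11 (2009), 597--625.

\bibitem{HLT} K.~Honigs, M.~Lieblich and S.~Tirabassi, \emph{Fourier--Mukai partners of Enriques and bielliptic surfaces in positive characteristic}, arXiv:1708.03409.

\bibitem{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985), 291--330.

\bibitem{Kr} I.~Kroon, \emph{Bielliptic surfaces over arbitrary ground fields}, thesis, Heinrich-Heine-Universit\"at D\"usseldorf, 2025.

\bibitem{Li} M.~Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. 138 (2007), 23--118.

\bibitem{Ma} G.~Martin, \emph{Automorphism group schemes of bielliptic and quasi-bielliptic surfaces}, arXiv:2008.11679.

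\bibitem{Po} R.~Potter, \emph{Derived autoequivalences of bielliptic surfaces}, arXiv:1701.01015.

\bibitem{STV} T.~K.~Srivastava, S.~Tirabassi and N.~Vivares, \emph{Twisted Fourier--Mukai partners of genus 1 curves}, arXiv:2611.18047.

\bibitem{To} Y.~Tochitani, \emph{Autoequivalences of derived categories of bielliptic surfaces}, arXiv:2603.29471.

\bibitem{Vo} M.~Vodrup, \emph{Brauer groups of bielliptic surfaces and twisted derived equivalences}, thesis, University of Bergen.

\end{thebibliography}
\end{document}
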